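\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Supercongruences for elliptic hypergeometric sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated hypergeometric series satisfy congruences modulo high powers of primes, and their $q$-analogues satisfy congruences modulo high powers of cyclotomic polynomials. We show that the same happens for elliptic hypergeometric series. For an infinite family of such series we prove Dwork-type congruences
$$
S_{mn}(P)\equiv S_m(P)\,S_n(mP)\pmod{\Psi_m(P)^5},
$$
where $P$ is a point of an arbitrary elliptic curve and $\Psi_m$ is the primitive $m$-th division polynomial. For all but one member of the family we also find the error modulo $\Psi_m^6$. The family contains the elliptic lift of Van Hamme's sum (D.2). The proof uses a free parameter at a torsion point and the residue theorem, and needs no summation formula.
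\end{abstract}

\maketitle

\section{Introduction}

Van Hamme \cite{VH} conjectured modulo $p^4$, and Long and Ramakrishna \cite{LR} proved modulo $p^6$, that
\begin{equation}\label{D2}
\sum_{k=0}^{(p-1)/3}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv-p\,\Gamma_p(\tfrac13)^9
\end{equation}
for primes $p\equiv1\pmod 6$. Swisher \cite{Sw} conjectured an extension comparing the truncations at $(p^r-1)/3$ and $(p^{r-1}-1)/3$, in the manner of Dwork's congruences \cite{Dw}.

Many such statements have $q$-analogues, in which integers become $q$-integers and $p$ becomes a cyclotomic polynomial. For \eqref{D2} these were found by Guo and Schlosser \cite{GS} and by Wei \cite{We}. Guo and Zudilin \cite{GZ21} proved Dwork-type $q$-congruences for other sums, modulo cubes of cyclotomic polynomials.

Hypergeometric series have a third, elliptic level, introduced by Frenkel and Turaev \cite{FT}; see the survey \cite{Sp}. There the additive and multiplicative groups are replaced by an elliptic curve. Do supercongruences survive at this level? We have not seen the question recorded as a formal conjecture, and we know of no earlier example. We answer it affirmatively.

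Let $P=(x,y)$ be a point of the curve $y^2=x^3+Ax+B$, and let
$$
\psi_1=1,\qquad \psi_2=2y,\qquad \psi_3=3x^4+6Ax^2+12Bx-A^2,\quad\dots
$$
be the division polynomials. After eliminating $B$ we regard them as elements of $\mathbb Z[A,x,y]$. At the point $(A,x,y)=(0,1,1)$ of the cuspidal cubic we have $\psi_n=n$. Define $\Psi_m$ by $\psi_n=\prod_{m\mid n}\Psi_m$. These are polynomials (Lemma~\ref{transfer}), and they take the place of the cyclotomic ones. For rational functions $f,g$ of $A,x,y$ we write $f\equiv g\pmod M$ if the denominator of $(f-g)/M$ is coprime to the polynomial $M$.

Fix an integer $s\ge5$, and write $(s-4)/s=a/d$ in lowest terms. Put
\begin{equation}\label{term}
t_k(P)=\frac{\psi_{2dk+a}}{\psi_a}\prod_{j=0}^{k-1}\biggl(\frac{\psi_{dj+a}}{\psi_{dj+d}}\biggr)^{s},
\qquad
S_n(P)=\sum_{k=0}^{a(n-1)/d}t_k(P),
\end{equation}
where $n\ge1$ and $n\equiv1\pmod d$. The relation $s(d-a)=4d$ is the elliptic balancing condition. It gives
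\begin{equation}\label{quad}
(2dk+a)^2-a^2+s\sum_{j=0}^{k-1}\bigl((dj+a)^2-(dj+d)^2\bigr)=0.
\end{equation}
Since $\psi_{mn}(P)=\psi_n(mP)\psi_m(P)^{n^2}$, it follows that $t_k(mP)$ is obtained from \eqref{term} by multiplying every index by $m$.

For $s=6$ and $s=8$ the sums are
$$
\sum_{k=0}^{(n-1)/3}\psi_{6k+1}\biggl(\frac{\psi_1\psi_4\cdots\psi_{3k-2}}{\psi_3\psi_6\cdots\psi_{3k}}\biggr)^6
\quad\text{and}\quad
\sum_{k=0}^{(n-1)/2}\psi_{4k+1}\biggl(\frac{\psi_1\psi_3\cdots\psi_{2k-1}}{\psi_2\psi_4\cdots\psi_{2k}}\biggr)^8.
$$
The first becomes the sum in \eqref{D2} when $\psi_j=j$.

\begin{theorem}\label{main1}
Let $s\ge5$, and let $m>1$ satisfy $m\equiv1\pmod d$. Then $S_m(P)\equiv0\pmod{\Psi_m}$, and for every $l\ge0$,
\begin{equation}\label{block5}
\sum_{k=lm}^{lm+m-1}t_k(P)\equiv S_m(P)\,t_l(mP)\pmod{\Psi_m^5}.
\end{equation}
Moreover, for every positive $n\equiv1\pmod d$,
\begin{equation}\label{mult}
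S_{mn}(P)\equiv S_m(P)\,S_n(mP)\pmod{\Psi_m^5}.
\end{equation}
\end{theorem}

The next term involves
$$
V_m(P)=\sum_{i=1}^{m-1}\bigl(3x(iP)^2+A\bigr).
$$
When $P$ has order $m$, this is the sum in V\'elu's formula \cite{Ve} for the coefficient $A-5V_m(P)$ of the quotient of the curve by $\langle P\rangle$.

\begin{theorem}\label{main2}
Let $s\ge6$, let $m$ and $l$ be as above, and put $L=dl(dl+a)$. Then, modulo $\Psi_m^6$,
$$
\sum_{k=lm}^{lm+m-1}t_k(P)\equiv S_m(P)\,t_l(mP)
\biggl(1-L\Bigl(L+\frac{a(a+d)}3\Bigr)\frac{V_m(P)}{x(mP)^2}\biggr).
$$
\end{theorem}

We verify these congruences by expanding near a point of order $m$, after inserting a free parameter. At roots of unity this technique is due to Guo and Zudilin \cite{GZ19}. They usually specialize the parameter so that a summation formula applies, but none is available for \eqref{term} with general $s$. Our parameter shifts the summation index. The summand is then approximately an odd elliptic function of the parameter, and the residue theorem supplies the relation we need. Sums of residues of rational functions have been used to prove $p$-adic supercongruences, for example in \cite{LTYZ}.

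Section~\ref{sec2} contains the proofs of Theorems~\ref{main1} and~\ref{main2}. In Section~\ref{sec3} we deduce congruences for towers, for elliptic divisibility sequences and for $q$-series, and we show that the exponent $5$ cannot be raised in general. Section~\ref{sec4} lists some remaining questions.

\section{Proofs of the main theorems}\label{sec2}

\subsection{Reduction to a torsion point}

Write a smooth complex curve as $\mathbb C/\Lambda$, with $x=\wp(z)$ and $y=-\wp'(z)/2$. Then
$$
\psi_n=\frac{\sigma(nz)}{\sigma(z)^{n^2}},
$$
where $\sigma$ is the Weierstrass sigma function \cite{Wa}. Hence on the affine curve $\Psi_m$ has no poles, and its zeros are the points of exact order $m$, all simple. By \eqref{quad} we may replace each $\psi_n$ by $\sigma(nz)$ in \eqref{term}.

\begin{lemma}\label{transfer}
Each $\Psi_m$ is a polynomial. Let $f$ be a rational function of $A,x,y$ whose denominator does not vanish identically on any smooth curve. If, on every smooth complex curve, $f$ vanishes to order at least $r$ at all points of order $m$, then $f\equiv0\pmod{\Psi_m^r}$.
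\end{lemma}

\begin{proof}
The triples $(A,x,y)$ that lie on singular cubics form an irreducible surface, the image of
$$
(e,t)\mapsto(-3e^2,\ t^2-2e,\ t^3-3et).
$$
It contains $(0,1,1)$, where $\psi_n=n\ne0$. So if $H$ is an irreducible factor of some $\psi_n$, a general point of $\{H=0\}$ lies on a smooth curve. If $H$ divides the reduced denominator of a rational function, then the numerator is nonzero at such a point. The restriction of the function to that curve therefore has a pole there. Apply this first to $\Psi_m$, and then to $f/\Psi_m^r$ with $H\mid\Psi_m$.
\end{proof}

From now on fix $\Lambda$ and a point $z_0=\omega/m$ of exact order $m$, where $\omega\in\Lambda$. Put
$$
z=z_0+\frac{\eps}{m},\qquad h=dz,\qquad \delta=d\eps,\qquad \nu=\frac{a(m-1)}d.
$$
Thus $mz=\omega+\eps$ and $mh=d\omega+\delta$. At $\eps=0$ the point $h$ has order $m$. We have $0<\nu<m-1$ and
\begin{equation}\label{num}
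s(d-a)=4d,\qquad (s-4)d=sa,\qquad (s-4)(m-1-\nu)=4\nu.
\end{equation}

By the quasi-periodicity of $\sigma$, a product $\prod_i\sigma(c_iu+b_i)^{n_i}$ with integers $c_i,n_i$ is an elliptic function of $u$ whenever
\begin{equation}\label{crit}
\sum_in_ic_i^2=0\quad\text{and}\quad\sum_in_ic_ib_i=0.
\end{equation}
In particular,
$$
R(u)=\frac{\sigma(2u+2h)}{\sigma(2u)}\biggl(\frac{\sigma(u+az/2)}{\sigma(u+h-az/2)}\biggr)^s
$$
is elliptic. It satisfies
\begin{equation}\label{Rprop}
\frac{t_{k+1}(P)}{t_k(P)}=R\Bigl(\frac{az}2+kh\Bigr),\qquad R(-u-h)R(u)=1.
\end{equation}
For integers $k$ and $l$, set
$$
u_k=\frac{a\omega}2+\Bigl(k-\frac\nu2\Bigr)h,\qquad v_l=\frac{a\eps}2+l\delta.
$$
Since $\nu h=a\omega+a\eps-az$, we have, modulo $\Lambda$,
\begin{equation}\label{uprop}
\frac{az}2+(lm+k)h\equiv u_k+v_l,\qquad -u_k\equiv u_{\nu-k},\qquad u_{k+m}\equiv u_k+\delta.
\end{equation}

We now replace $v_l$ by a free parameter $v$. Let $\mathcal O=\mathbb C[[v,\eps]]$, with maximal ideal $\mathfrak m$, and define
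\begin{align*}
\Pi_k(v)&=\prod_{j=0}^{k-1}R(u_j+v)\\
&=\frac{\sigma(2u_k+2v)}{\sigma(2u_0+2v)}
\prod_{j=0}^{k-1}\biggl(\frac{\sigma(v+a\eps/2+a\omega+(j-\nu)h)}{\sigma(v-a\eps/2+(j+1)h)}\biggr)^s.
\end{align*}
The factors $\sigma(2u_0+2v)$ and $\sigma(2u_\nu+2v)$ are units of $\mathcal O$. For $0\le j<m$, the numerator in the last product is a unit unless $j=\nu$, and the denominator is a unit unless $j=m-1$. Hence $\Pi_k\in\mathcal O$ for $0\le k<m$, the element $\Pi_\nu$ is a unit, and
\begin{equation}\label{tail}
\Pi_k\in\mathfrak m^s\qquad\text{for }\nu<k<m.
\end{equation}
Moreover $\Pi_m=\rho\,Y$, where $Y$ is a unit of $\mathcal O$ and
$$
\rho(v)=\biggl(\frac{\sigma(v+a\eps/2)}{\sigma(v+\delta-a\eps/2)}\biggr)^s.
$$
The point $mP$ has parameter $\eps$. Together with \eqref{Rprop} and \eqref{uprop}, this gives
\begin{equation}\label{factor}
\begin{aligned}
t_{lm+k}(P)&=\Pi_k(v_l)\prod_{i=0}^{l-1}\rho(v_i)Y(v_i),\\
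t_l(mP)&=\frac{\sigma(2v_l)}{\sigma(2v_0)}\prod_{i=0}^{l-1}\rho(v_i).
\end{aligned}
\end{equation}
Here $\rho(v_i)$ and $\sigma(2v_l)/\sigma(2v_0)$ are units of $\mathbb C[[\eps]]$.

\subsection{An approximate elliptic solution}

Let $\mathcal K$ be the field of elliptic functions for $\Lambda$. We expand functions of $(u,\eps)$ in powers of $\eps$ at fixed $u$, and so regard them as elements of $\mathcal K[[\eps]]$. Substitutions $u\mapsto\pm u+c(\eps)$ act on this ring by Taylor's formula, and they preserve congruences modulo powers of $\eps$.

Put
$$
\kappa=\frac{a(a-2d)}6,\qquad\kappa'=\frac{a(a+d)}6,
$$
and define
$$
D(v)=\frac{\sigma(v)^4\,\sigma(v+\delta/2)^{s-4}}{\sigma(v+a\eps/2)^s},
\qquad
\chi(v)=\kappa'\wp(v+\delta/2)-\kappa\wp(v).
$$

\begin{lemma}\label{stirling}
The function $D$ is elliptic, and $D\exp(\eps^2\chi)\equiv1\pmod{\eps^4}$.
\end{lemma}

\begin{proof}
Write $D=\prod_i\sigma(v+b_i\eps)^{n_i}$. By \eqref{num}, the sums $\sum_in_ib_i^j$ for $j=0,1,2,3$ are
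$$
0,\qquad0,\qquad ad,\qquad \tfrac12ad(a+d).
$$
So $D$ is elliptic. Since $(\log\sigma)''=-\wp$,
$$
\log D\equiv-\frac{ad}2\eps^2\wp-\frac{ad(a+d)}{12}\eps^3\wp'\pmod{\eps^4}.
$$
On the other hand, $\eps^2\chi\equiv(\kappa'-\kappa)\eps^2\wp+\frac12\kappa'd\,\eps^3\wp'$. The two expressions cancel.
\end{proof}

\begin{lemma}\label{solution}
There is a unit $T\in\mathcal K[[\eps]]$ such that $T(-u)=-T(u)$,
\begin{equation}\label{Teq}
T(u+h)\equiv R(u)T(u)\pmod{\eps^4},
\end{equation}
and, coefficientwise in $\eps$,
\begin{equation}\label{Tres}
\sum_{k=0}^{m-1}\Res_{v=0}T(u_k+v)=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_k=u_k$ for $0\le k\le\nu$, and let
$$
w_k=u_k-\frac\delta2=\frac{(a+d)\omega}2+\Bigl(k-\frac{m+\nu}2\Bigr)h
\qquad\text{for }\nu<k<m.
$$
The first family is symmetric about $a\omega/2$ and the second about $(a+d)\omega/2$. Thus each is stable under $u\mapsto-u$ modulo $\Lambda$. With $\omega_1=2(a-\nu d)\omega$, put
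$$
T_0(u)=\frac{\sigma(u-\omega_1)}{\sigma(u)}\,\sigma(2u)
\prod_{k=0}^{\nu}\sigma(u-w_k)^{-4}\prod_{k=\nu+1}^{m-1}\sigma(u-w_k)^{s-4}.
$$
The first quotient has no zeros or poles. By \eqref{num} the conditions \eqref{crit} hold, so $T_0$ is elliptic for every $\eps$. Its divisor is symmetric, so it is either even or odd.

We claim that for generic $\eps$ the order of $T_0$ at $0$ is odd, and its order at $h/2$ has the parity of $s$. This is clear for even $s$. If $s$ is odd, then $d=s$ and $a=s-4$, so $a+d$ and $m-1-\nu$ are even. The points $w_k$ with $k>\nu$ are then congruent to distinct odd multiples of $h/2$, one of which is $h/2$ itself. This proves the claim. In particular, $T_0$ is odd.

Next we show that
\begin{equation}\label{T0}
\frac{T_0(u+h)}{T_0(u)}=R(u)\,\frac{D(u-u_\nu)}{D(-u-h-u_\nu)}.
\end{equation}
The products on the left telescope. Since $a\eps/2-u_\nu\equiv az/2\pmod\Lambda$, the relations \eqref{uprop} show that both sides have the same divisor as
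$$
\frac{\sigma(2u+2h)}{\sigma(2u)}
\biggl(\frac{\sigma(u-u_\nu)}{\sigma(u-u_{-1})}\biggr)^4
\biggl(\frac{\sigma(u-u_\nu+\delta/2)}{\sigma(u-u_{m-1}+\delta/2)}\biggr)^{s-4}.
$$
Both sides are elliptic, so their ratio does not depend on $u$.

To find this ratio, let $u\to-h/2$ with $\eps$ generic. By the claim the left side tends to $-(-1)^s$, which equals $R(-h/2)$. The two values of $D$ are now taken at the same point $-h/2-u_\nu$. There the three arguments of $\sigma$ in $D$ are linear functions of $z$ with the nonzero slopes
$$
-\tfrac12d(\nu+1),\qquad\tfrac12d(m-\nu-1),\qquad\tfrac12(a-d).
$$
So this value of $D$ is finite and nonzero, and \eqref{T0} follows.

Finally, let
$$
\varphi(u)=\kappa\sum_{k=0}^\nu\wp(u-w_k)+\kappa'\sum_{k=\nu+1}^{m-1}\wp(u-w_k),
\qquad T=T_0\exp(\eps^2\varphi).
$$
The function $\varphi$ is even, so $T$ is odd. Telescoping again gives
$$
\varphi(u+h)-\varphi(u)=\chi(u-u_\nu)-\chi(-u-h-u_\nu).
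$$
With \eqref{T0} and Lemma~\ref{stirling}, this proves \eqref{Teq}.

Each coefficient of $T$ is an elliptic function with poles only at the $m$ points $u_k|_{\eps=0}$, $0\le k<m$, which are distinct modulo $\Lambda$. Its residues therefore sum to zero. Replacing $u_k|_{\eps=0}$ by $u_k$ only adds derivatives, and these have no residues. This proves \eqref{Tres}.
\end{proof}

\subsection{A congruence with a parameter}

We work in the ring $\mathbb C((v))[[\eps]]$, which contains $\mathcal O$. On both rings the operator $g(v)\mapsto g(v+\delta)-g(v)$ is $\delta\,\partial/\partial v$ composed with an invertible $\mathbb C[[\eps]]$-linear operator. Let
$$
\Theta(v)=\sigma(v)^{-4}\exp\bigl(\kappa\eps^2\wp(v)\bigr).
$$
By the definitions and Lemma~\ref{stirling},
$$
\frac{\Theta(v+\delta)}{\rho(v)\Theta(v)}
=\frac{D(v)\exp(\eps^2\chi(v))}{D(-v-\delta)\exp(\eps^2\chi(-v-\delta))}\equiv1\pmod{\eps^4}.
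$$
Iterating \eqref{Teq} gives $T(u_k+v)\equiv\Pi_k(v)T(u_0+v)\pmod{\eps^4}$. Taking $k=m$, we see that the unit $f(v)=T(u_0+v)/\Theta(v)$ satisfies
$$
f(v+\delta)\equiv Y(v)f(v)\pmod{\eps^4}.
$$
In particular $Y\equiv1\pmod\eps$, so $\log Y\in\eps\mathcal O$. Hence there is a unit $U\in\mathcal O$ with
\begin{equation}\label{U}
U(v+\delta)=Y(v)U(v),\qquad U(v_0)=1.
\end{equation}
The derivative of $f/U$ vanishes modulo $\eps^3$. So for some unit $C\in\mathbb C[[\eps]]$,
\begin{equation}\label{compare}
T(u_k+v)\equiv C\,\Theta(v)U(v)\Pi_k(v)\pmod{\eps^3}\qquad(0\le k<m).
\end{equation}

The parametric form of our theorems concerns the series
$$
F(v)=U(v)\sum_{k=0}^{m-1}\Pi_k(v)\in\mathcal O.
$$
Let $V=\frac12\sum_{i=1}^{m-1}\wp''(iz_0)$. Since $\wp''=6\wp^2+2A$, this is the value of $V_m(P)$ at $z_0$.

\begin{theorem}\label{param}
There is $b_0\in\mathbb C[[\eps]]$ such that $F(v)\equiv b_0\,\sigma(2v)\pmod{\mathfrak m^5}$. If $s\ge6$, then
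$$
F(v)\equiv b_0\,\sigma(2v)\bigl(1-V(v^4-\kappa\eps^2v^2)\bigr)\pmod{\mathfrak m^6}.
$$
\end{theorem}

\begin{proof}
Put $F^*=U\sum_{k=0}^\nu\Pi_k$. By \eqref{tail}, $F-F^*\in\mathfrak m^s$.

\emph{Step 1: $F^*$ is odd in $v$.}
By \eqref{Rprop} and \eqref{uprop} we have $R(u_j-v)=1/R(u_{\nu-1-j}+v)$. It follows that
\begin{gather*}
\Pi_k(-v)=\frac{\Pi_{\nu-k}(v)}{\Pi_\nu(v)}\qquad(0\le k\le\nu),\\
\Pi_m(-v-\delta)=\prod_{j=\nu}^{\nu+m-1}R(u_j+v)^{-1}=\frac{\Pi_\nu(v)}{\Pi_m(v)\Pi_\nu(v+\delta)}.
\end{gather*}
The first identity gives $F^*(-v)=K(v)F^*(v)$ and $K(v)K(-v)=1$, where
$$
K(v)=\frac{U(-v)}{U(v)\Pi_\nu(v)}\in\mathcal O.
$$
Since $\rho(-v-\delta)\rho(v)=1$, the second gives
$$
Y(-v-\delta)Y(v)=\frac{\Pi_\nu(v)}{\Pi_\nu(v+\delta)}.
$$
By \eqref{U} this says that $K(v+\delta)=K(v)$. So $K$ does not depend on $v$, and $K=\pm1$. Now $T(u_\nu+v)=-T(u_0-v)$ and $\Theta$ is even. Thus \eqref{compare} with $k=\nu$ and $k=0$ shows that $K=-1$.

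We may therefore write
$$
F^*=\sigma(2v)(b_0+b_2v^2+b_4v^4+\cdots),\qquad b_i\in\mathbb C[[\eps]].
$$

\emph{Step 2: the residue.}
By \eqref{Tres} and \eqref{compare},
$$
\Res_{v=0}\Theta F\equiv0\pmod{\eps^3}.
$$
The coefficient of $\eps^j$ in $\Theta$ has a pole of order at most $4+j$. Hence $\Res_{v=0}\Theta(F-F^*)$ is divisible by $\eps^{s-3}$.

Since $\sigma(2v)=-\wp'(v)\sigma(v)^4$, we have
$$
\Theta(v)\sigma(2v)\equiv-\wp'(v)-\kappa\eps^2\wp(v)\wp'(v)\pmod{\eps^4}.
$$
Here $-\wp'=2v^{-3}+O(v)$ and $-\wp\wp'=-\wp'''/12=2v^{-5}+O(v)$. So $\Res_{v=0}\Theta F^*\equiv2b_2+2\kappa\eps^2b_4\pmod{\eps^4}$, and consequently
\begin{equation}\label{b2}
b_2+\kappa\eps^2b_4\equiv0\pmod{\eps^{\min(3,\,s-3)}}.
\end{equation}
In particular $\eps^2\mid b_2$, which proves the first assertion.

\emph{Step 3: the coefficient $b_4$.}
Set $\eps=0$, and let $\Lambda'=\Lambda+\mathbb Zz_0$. By \eqref{compare}, $\sigma(v)^{-4}F(v)$ is a constant multiple of $\sum_{k=0}^{m-1}T(u_k+v)$. This is an odd elliptic function for $\Lambda'$. Its poles lie on $\Lambda'$ and have order at most $4$. It is therefore a multiple of the derivative of the Weierstrass function of $\Lambda'$, namely
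$$
\sum_{i=0}^{m-1}\wp'(v+iz_0)=\wp'(v)+2Vv+O(v^3)=\wp'(v)\bigl(1-Vv^4+O(v^6)\bigr).
$$
If $s\ge6$, then $F-F^*=O(v^6)$ at $\eps=0$, and we obtain $b_4\equiv-Vb_0\pmod\eps$. By \eqref{b2}, $b_2\equiv\kappa\eps^2Vb_0\pmod{\eps^3}$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
By Lemma~\ref{transfer}, it suffices to prove the congruences with $\Psi_m$ replaced by $\eps$. From \eqref{factor} and \eqref{U},
\begin{equation}\label{blockF}
\sum_{k=lm}^{lm+m-1}t_k(P)=t_l(mP)\,\frac{\sigma(2v_0)}{\sigma(2v_l)}\,F(v_l).
\end{equation}
By \eqref{tail}, $t_{lm+k}(P)=O(\eps^s)$ for $\nu<k<m$. In particular $S_m(P)=F(v_0)+O(\eps^s)$.

Theorem~\ref{param} now gives $S_m(P)\equiv b_0\sigma(a\eps)\pmod{\eps^5}$, which is divisible by $\eps$. It also shows that \eqref{blockF} is congruent to $b_0\sigma(a\eps)t_l(mP)$ modulo $\eps^5$. This proves \eqref{block5}.

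Let $N=a(n-1)/d$, so that $a(mn-1)/d=Nm+\nu$. Sum \eqref{block5} over $0\le l\le N$, and discard the terms $t_{Nm+k}(P)$ with $k>\nu$. The result is \eqref{mult}.

For $s\ge6$ the same argument, with the second part of Theorem~\ref{param}, shows that \eqref{blockF} is congruent modulo $\eps^6$ to
$$
S_m(P)\,t_l(mP)\bigl(1-V(v_l^2-v_0^2)(v_l^2+v_0^2-\kappa\eps^2)\bigr).
$$
Here
$$
v_l^2-v_0^2=L\eps^2,\qquad v_l^2+v_0^2-\kappa\eps^2=\Bigl(L+\frac{a(a+d)}3\Bigr)\eps^2.
$$
Finally, $V_m(P)/x(mP)^2=V\eps^4+O(\eps^5)$ and $S_m(P)=O(\eps)$. Theorem~\ref{main2} follows.
\end{proof}

\section{Further congruences}\label{sec3}

In this section $s\ge5$, and $m>1$ and $n\ge1$ are congruent to $1$ modulo $d$.

\subsection{Towers}

Dwork's congruences compare consecutive ratios of truncations. With denominators cleared, they take the following form on an elliptic curve.

\begin{corollary}
For $r\ge1$, modulo $\Psi_m^5\prod_{j=2}^r\Psi_{m^j}^6$,
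$$
S_{m^{r+1}}(P)\,S_{m^{r-1}}(mP)\equiv S_{m^r}(P)\,S_{m^r}(mP).
$$
\end{corollary}

\begin{proof}
Work near a point of order $m^j$, where $1\le j\le r$. Apply \eqref{mult} at $P$ with $m^j$ in place of $m$. If $j\ge2$, apply it also at $mP$ with $m^{j-1}$ in place of $m$. Both sides become
$$
S_{m^j}(P)\,S_{m^{j-1}}(mP)\,S_{m^{r+1-j}}(m^jP)\,S_{m^{r-j}}(m^jP),
$$
with errors that vanish to order at least $5$. For $j\ge2$ each error is multiplied by a sum that vanishes at the point, so the order is at least $6$. Now use Lemma~\ref{transfer}.
\end{proof}

\subsection{Elliptic divisibility sequences}

Suppose that $A,B,x,y$ are integers, that the curve is smooth, and that $P$ has infinite order. The integers $W_j=\psi_j(P)$ then form an elliptic divisibility sequence in the sense of Ward \cite{Wa}.

\begin{corollary}
Let $p>an$ be a prime not dividing $2m(4A^3+27B^2)$. If $P$ has order $m$ modulo $p$, then
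$$
\operatorname{ord}_p\bigl(S_{mn}(P)-S_m(P)S_n(mP)\bigr)\ge5\operatorname{ord}_pW_m.
$$
\end{corollary}

\begin{proof}
For $e\mid m$, the polynomial $\psi_e$ takes the value $e$, which is prime to $p$. By Gauss's lemma, $\Psi_m$ is a primitive polynomial over $\mathbb Z_{(p)}$.

The difference in question has a denominator that is a product of polynomials $\psi_j$ with $j\le amn$. If $m\nmid j$, then $p\nmid W_j$. If $j=im$, then $p\nmid i$, so multiplication by $i$ preserves valuations in the formal group. Hence
$$
\operatorname{ord}_pW_{im}=\operatorname{ord}_pW_m=\operatorname{ord}_p\Psi_m(P).
$$
The denominator is therefore $\Psi_m^{\,c}Q$ for some $c\ge0$, where $Q\in\mathbb Z_{(p)}[A,x,y]$ and $Q(P)$ is a $p$-adic unit. By \eqref{mult} and Gauss's lemma, the numerator is divisible by $\Psi_m^{\,c+5}$ in $\mathbb Z_{(p)}[A,x,y]$.
\end{proof}

\subsection{The nodal cubic}

Take
\begin{equation}\label{node}
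A=-\frac13,\qquad x=\frac13+\frac1{\sinh^2z},\qquad y=\frac{\cosh z}{\sinh^3z},\qquad q=e^{2z}.
\end{equation}
Then $\psi_j=\sinh(jz)/(\sinh z)^{j^2}$, and $t_k(P)$ becomes
$$
c_k(q)=q^{dk}\,\frac{1-q^{2dk+a}}{1-q^a}\prod_{j=0}^{k-1}\biggl(\frac{1-q^{dj+a}}{1-q^{dj+d}}\biggr)^s.
$$
Up to a factor that is finite and nonzero for $q\ne0,1$, the polynomial $\Psi_e$ becomes the cyclotomic polynomial $\Phi_e(q)$. The difference of the two sides of \eqref{mult} is $\Psi_m^5$ times a polynomial, divided by a product of polynomials $\Psi_e$ with $e\ne m$. Specializing it gives the following.

\begin{corollary}
Modulo $\Phi_m(q)^5$,
$$
\sum_{k=0}^{a(mn-1)/d}c_k(q)\equiv
\Biggl(\sum_{k=0}^{a(m-1)/d}c_k(q)\Biggr)\Biggl(\sum_{k=0}^{a(n-1)/d}c_k(q^m)\Biggr).
$$
\end{corollary}

\subsection{The exponent five}

Let $s=6$ and $m=4$. The standard recurrences $\psi_5=\psi_4\psi_2^3-\psi_3^3$ and $\psi_7=\psi_5\psi_3^3-\psi_2\psi_4^3$ give
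$$
S_4(P)=1+\frac{\psi_7}{\psi_3^6}=\frac{\psi_2\psi_4(\psi_2^2\psi_3^3-\psi_4^2)}{\psi_3^6}.
$$
So $S_4$ has simple zeros at the points of order $4$.

Now put $z=\pi\sqrt{-1}/4$ in \eqref{node}. Then $\Psi_4=0$, while every summand of $V_4(P)$ is positive. Hence $V_4\not\equiv0\pmod{\Psi_4}$. By Theorem~\ref{main2}, the congruence \eqref{block5} fails modulo $\Psi_4^6$ for every $l\ge1$.

\section{Open problems and concluding remarks}\label{sec4}

Our results concern one-dimensional sums in which all lower parameters are equal. We have not treated sums with unequal parameters, or the multiple elliptic series attached to root systems that are surveyed in \cite{RW}. We also assumed $m\equiv1\pmod d$ throughout. In other residue classes the leading terms of the blocks form a series with a different parameter in place of $a/d$, and that series is no longer balanced. It is not clear what should replace $t_l(mP)$ there.

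In \eqref{mult}, the sum $S_m(P)$ plays the role that $-p\,\Gamma_p(\frac13)^9$ plays in Swisher's conjecture. It would be interesting to have an independent description of it for general $s$. A first step would be to identify the leading coefficient of $S_m$ at a point of order $m$, as a function of the pair consisting of the curve and the point.

\end{document}
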